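\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defeq}{\mathrel{:=}}
\newcommand\genvert[2]{\genfrac{|}{|}{0pt}{}{#1}{#2}}
\newcommand\eulerian[2]{\genfrac\langle\rangle{0pt}{}{#1}{#2}}

\begin{document}

\begin{frontmatter}
\title{Generalized Eulerian numbers and triangular recurrences:
  Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The four-parameter Eulerian numbers of Maier are defined by a
  recurrence of the Graham--Knuth--Patashnik (GKP) type.  His main
  theorem on them consists of a generalized Worpitzky identity and a
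  single-sum formula.  Both are proved here, at full strength, directly
  from the recurrence.  The first reduces to the identity
  $P(y+Q)+Q(y-P)=(P+Q)y$.  The second comes from the first by one
  division and one finite difference.  No generating function, series
  inversion, or interpolation formula is needed.  The relation to the
  Stirling numbers of Hsu and Shiue is a corollary.  Maier's implicit
  hypergeometric formula for the generating function of a GKP triangle
  is also given a short proof, in which Taylor's theorem replaces the
  method of characteristics and no differential equation is solved.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

\subsection{Notation}

A number triangle $\genvert{n}{k}$, $0\le k\le n<\infty$, is of the
Graham--Knuth--Patashnik (GKP) type~\cite{Graham94} if
$\genvert00=1$ and
\begin{equation}
\label{eq:gkp}
  \genvert{n+1}{k+1}
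  =[\alpha n+\beta(k+1)+\gamma]\,\genvert{n}{k+1}
  +[\alpha' n+\beta' k+\gamma']\,\genvert{n}{k}
\end{equation}
for $n\ge0$ and $k\ge-1$, elements outside the triangle being zero.
The six parameters are complex.  The row polynomials and the exponential
generating function (EGF) of the triangle are
\begin{equation}
  G_n(t)\defeq\sum_{k=0}^n\genvert{n}{k}\,t^k,
  \qquad
  G(t,z)\defeq\sum_{n=0}^\infty G_n(t)\,\frac{z^n}{n!}.
\end{equation}
Falling and rising factorials with step~$b$ will be written as
\begin{equation}
  (x)^{\underline m,b}\defeq\prod_{i=0}^{m-1}(x-ib),
  \qquad
  (x)^{\overline m,b}\defeq\prod_{i=0}^{m-1}(x+ib).
\end{equation}

The generalized Eulerian numbers $E_{n,k}=E_{n,k}(a,b;c_0,c_\infty)$ of
Maier~\cite{Maier2023} form the GKP triangle with
$(\alpha,\beta,\gamma)=(-a,b,c_0)$ and
$(\alpha',\beta',\gamma')=(a+b,-b,c_\infty)$.  That is,
\begin{subequations}
\label{eq:Edef}
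\begin{gather}
  E_{n+1,k+1}=P_{n,k+1}\,E_{n,k+1}+Q_{n,k}\,E_{n,k},\\
  P_{n,k}\defeq c_0+bk-an,
  \qquad
  Q_{n,k}\defeq c_\infty+b(n-k)+an.
\end{gather}
\end{subequations}
Each $E_{n,k}$ is a polynomial in the four parameters, and the classical
Eulerian number $\eulerian{n}{k}$ is $E_{n,k}(0,1;1,0)$.  The
abbreviations
\begin{equation}
\label{eq:Bdef}
  c\defeq c_0+c_\infty,
  \qquad
  B_{n,k}(x)\defeq
  (x-c_0)^{\underline k,b}\,(x+c_\infty)^{\overline{n-k},b}
\end{equation}
will be used throughout.

\subsection{Context and overview}

The main theorem of~\cite{Maier2023} on these numbers, Theorem~4.8
there, has two parts: a formula for $E_{n,k}$ as a single sum, and a
Worpitzky-type expansion of $(x)^{\underline n,a}$ in the
polynomials~$B_{n,k}$.  It is restated below as Theorem~\ref{thm:main}.
The original proof starts from a differential recurrence for the row
polynomials.  These are multiplied by powers of $1-t$ to produce an
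infinite array, the recurrence of this array is solved, and the two
arrays are related by a pair of binomial convolutions.  The expansion
then comes by interpolation, with a limit being taken when $b=0$.  The
fact that the $B_{n,k}$ form a basis is quoted from Carlitz.

Other proofs are available in special cases.  When $a=0$, Barbero~G.
et~al.~\cite{Barbero2015} extracted the single sum from the EGF\null.
When also $c=b$, Xiong, Tsao, and Hall~\cite{Xiong2013} proved the
expansion and the sum by separate inductions.  When $c=b$ and $a$~is
arbitrary, the sum can be obtained from the expansion by an $(n+1)$'th
backward difference of a truncated sequence
(see~\cite{MaierBoson}), a device that relies on the zeros of $B_{n,k}$
lying in one arithmetic progression.

The closest earlier work is that of K\"ustner~\cite[\S6]{Kustner2024},
who expands $x^n$ in products of $n$ consecutive factors $x-a_i$, the
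sequence $(a_i)_{i\in\mathbb Z}$ being arbitrary.  He derives a
recurrence from a linear identity of the same kind
as~(\ref{eq:key}) below.  He also gives a formula for the expansion
coefficients of any polynomial, which he checks by substitution,
evaluating the resulting sums of products by Lagrange interpolation.
With $a_{-j}=c_0+bj$ and $a_{j+1}=-c_\infty-bj$ for $j\ge0$, that
formula would yield part~(i) of Theorem~\ref{thm:main} from part~(ii).
It should also be noted that the $B_{n,k}$ are, up to normalization,
the $h$-Bernstein polynomials of geometric design~\cite{Simeonov2011},
where relations such as (\ref{eq:step}) and~(\ref{eq:elevate}) are
familiar.

The proof in Section~\ref{sec:eulerian} keeps the classical idea of
proving a Worpitzky identity by induction.  In the variables
of~(\ref{eq:Edef}), the inductive step is a one-line identity, valid for
all parameter values.  The chief saving is in the single sum.  After a
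division by $(x+c_\infty)^{\overline{n-k+1},b}$, the terms of the
expansion that precede the $k$'th are polynomials of degree~$k-1$, and
those that follow it vanish at $c_0,c_0+b,\dots,c_0+kb$.  An ordinary
$k$'th difference therefore isolates~$E_{n,k}$, and there is no sum to
evaluate or invert.

The other key result of~\cite{Maier2023}, Theorem~3.2 there, represents
the EGF of a GKP triangle implicitly, in terms of the Gauss
function~${}_2F_1$.  It was obtained by the method of characteristics,
as were the earlier results of Wilf~\cite{Wilf2004} and Barbero~G.
et~al.~\cite{Barbero2014}.  Section~\ref{sec:egf} contains a short
proof, independent of Section~\ref{sec:eulerian}.  It uses the known
idea of generating the rows by an iterated
derivation~\cite{Chen93,Dumont96,Hao2015}, which also appears in
\cite[Theorems 2.6(iii) and~6.4]{Maier2023}.  To obtain an EGF from such
a derivation one normally solves a system of differential equations
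(see~\cite{Aubert2025}).  Here, the implicit equation is instead treated
as a change of variable, and one differentiation rule accounts for both
the triangle and the~${}_2F_1$.

The theorems below are due to Maier, and only the proofs are offered as
a contribution.  No result of the papers just cited is assumed.

\section{Generalized Eulerian triangles}
\label{sec:eulerian}

\subsection{Connection coefficients}

The only outside fact needed is that the $k$'th difference of a
polynomial of degree less than~$k$ is zero.

\begin{theorem}
\label{thm:main}
  Let\/ $a,b,c_0,c_\infty\in\mathbb C$ and\/ $n\ge0$.
  \begin{enumerate}
  \item[{\rm(i)}] If\/ $b\neq0$, then for\/ $0\le k\le n$,
    \begin{equation}
    \label{eq:sum}
      E_{n,k}=\frac1{b^kk!}\sum_{j=0}^k(-1)^{k-j}\binom kj
      (c+bn)^{\underline{k-j},b}\,(c)^{\overline j,b}\,
      (c_0+bj)^{\underline n,a}.
    \end{equation}
  \item[{\rm(ii)}] With no restriction on the parameters,
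    \begin{equation}
    \label{eq:worpitzky}
      (c)^{\overline n,b}\,(x)^{\underline n,a}
      =\sum_{i=0}^nE_{n,i}\,B_{n,i}(x).
    \end{equation}
    If\/ $(c)^{\overline n,b}\neq0$, then\/ $B_{n,0},\dots,B_{n,n}$ are
    a basis for the polynomials of degree\/~${\le n}$, so that the
    numbers\/ $E_{n,i}$ are determined by this identity.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (ii)~Write $P,Q$ for $P_{n,k},Q_{n,k}$, and let $y=x-an$.  By their
  definitions, $P+Q=c+bn$ and
  \begin{equation}
  \label{eq:step}
    B_{n+1,k}=(y+Q)\,B_{n,k},\qquad B_{n+1,k+1}=(y-P)\,B_{n,k}.
  \end{equation}
  The recurrence~(\ref{eq:Edef}) and the identity
  \begin{equation}
  \label{eq:key}
    P(y+Q)+Q(y-P)=(P+Q)\,y
  \end{equation}
  now give
  \begin{align*}
    \sum_{k=0}^{n+1}E_{n+1,k}B_{n+1,k}
    &=\sum_{k=0}^nE_{n,k}
      \left(P_{n,k}B_{n+1,k}+Q_{n,k}B_{n+1,k+1}\right)\\
    &=(c+bn)(x-an)\sum_{k=0}^nE_{n,k}B_{n,k}.
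  \end{align*}
  As $E_{0,0}B_{0,0}=1$, eq.~(\ref{eq:worpitzky}) follows by induction.

  Also by~(\ref{eq:step}), $B_{n+1,k}-B_{n+1,k+1}=(c+bn)B_{n,k}$.
  Iterating this yields
  \begin{equation}
  \label{eq:elevate}
    \sum_{k=0}^j(-1)^k\binom jkB_{n,k}
    =(c+bn-b)^{\underline j,b}\,B_{n-j,0},\qquad 0\le j\le n.
  \end{equation}
  If $(c)^{\overline n,b}\neq0$, the right-hand sides have degrees
  $n,n-1,\dots,0$, so the $n+1$ polynomials $B_{n,k}$ are a basis.

  (i)~Both sides of~(\ref{eq:sum}) are polynomials in~$c_\infty$, so it
  may be assumed that $(c)^{\overline{n+1},b}\neq0$.  Fix~$k$, and let
  \begin{equation*}
    q(x)\defeq(x+c_\infty)^{\overline{n-k+1},b},
    \qquad
    \Lambda f\defeq\sum_{j=0}^k(-1)^{k-j}\binom kj f(c_0+bj).
  \end{equation*}
  For $0\le j\le k$, the number $q(c_0+bj)$ is a block of consecutive
  factors of $c(c+b)\dotsm(c+nb)$, and is therefore nonzero.
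  Explicitly,
  \begin{equation}
  \label{eq:block}
    (c)^{\overline{n+1},b}
    =(c)^{\overline j,b}\cdot q(c_0+bj)\cdot(c+bn)^{\underline{k-j},b}.
  \end{equation}
  Divide (\ref{eq:worpitzky}) by~$q$ and apply~$\Lambda$.  If $i<k$,
  then $B_{n,i}/q$ is a polynomial of degree $k-1$, so
  $\Lambda(B_{n,i}/q)=0$.  If $i>k$, the same is true because $B_{n,i}$
  vanishes at all the points $c_0+bj$.  The remaining quotient
  \begin{equation*}
    \frac{B_{n,k}(x)}{q(x)}
    =\frac{(x-c_0)^{\underline k,b}}{x+c_\infty+b(n-k)}
  \end{equation*}
  vanishes at all but the last point, where it equals $b^kk!/(c+bn)$.
  Hence
  \begin{equation}
  \label{eq:difference}
    b^kk!\,E_{n,k}
    =(c)^{\overline{n+1},b}\,
    \Lambda\!\left[\frac{(x)^{\underline n,a}}{q(x)}\right],
  \end{equation}
  which by~(\ref{eq:block}) is the formula~(\ref{eq:sum}).
\end{proof}

\begin{remark}
  Formula~(\ref{eq:sum}) also gives the conventional value zero when
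  $k>n$.  In that case
  $(c+bn)^{\underline{k-j},b}(c)^{\overline j,b}$ equals
  $(c)^{\overline{n+1},b}(c+bj-b)^{\underline{k-n-1},b}$, so the sum is
  the $k$'th difference of a polynomial in~$j$ of degree less than~$k$.
\end{remark}

\begin{example}
  For the classical numbers, eq.~(\ref{eq:difference}) reads
  \begin{equation*}
    \eulerian nk=\frac{(n+1)!}{k!}\,
    \Delta^k\!\left[\frac{x^n}{x(x+1)\dotsm(x+n-k)}\right]_{x=1},
  \end{equation*}
  where $\Delta f(x)=f(x+1)-f(x)$.  For instance,
  $\eulerian31=24\left(\frac8{24}-\frac16\right)=4$.
\end{example}

\subsection{Generalized Stirling numbers}

The numbers $S_{n,k}(a,b;r)$ of Hsu and Shiue~\cite{Hsu98} are the
polynomials in $a,b,r$ defined by
\begin{equation}
\label{eq:Sdef}
  (x)^{\underline n,a}
  =\sum_{k=0}^nS_{n,k}(a,b;r)\,(x-r)^{\underline k,b}.
\end{equation}
Their relation to the $E_{n,k}$, which in \cite[Theorem~4.7]{Maier2023}
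comes from a group of transformations of GKP triangles, can be read off
from~(\ref{eq:elevate}).

\begin{corollary}
  For all parameter values and\/ $0\le k\le n$,
  \begin{equation}
  \label{eq:ubt}
    E_{n,k}=\sum_{j=k}^n(-1)^{j-k}\binom jk\,
    (c)^{\overline{n-j},b}\,S_{n,n-j}(-a,b;c_\infty).
  \end{equation}
\end{corollary}

\begin{proof}
  Replacing $x,a,r$ by $-x,-a,c_\infty$ in~(\ref{eq:Sdef}) gives
  \begin{equation*}
    (x)^{\underline n,a}
    =\sum_{j=0}^n(-1)^jS_{n,n-j}(-a,b;c_\infty)\,B_{n-j,0}(x).
  \end{equation*}
  Multiply by $(c)^{\overline n,b}$, which equals
  $(c)^{\overline{n-j},b}(c+bn-b)^{\underline j,b}$,
  substitute~(\ref{eq:elevate}), and compare the coefficients of
  $B_{n,k}$ with those in~(\ref{eq:worpitzky}).  This proves
  (\ref{eq:ubt}) when $(c)^{\overline n,b}\neq0$, and hence always, both
  sides being polynomials in the parameters.
\end{proof}

\section{Generating functions}
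\label{sec:egf}

Dividing $\genvert nk$ by $\beta^{n-k}(-\beta')^k$ reduces any GKP
triangle with $\beta\beta'\neq0$ to one with $(\beta,\beta')=(1,-1)$.
As in~\cite{Maier2023}, its parameters can then be written as
\begin{equation}
\label{eq:params}
  (\alpha,\beta,\gamma)=(-r_0,1,g_0),\qquad
  (\alpha',\beta',\gamma')=(r_0+r_1,-1,-g_0-g_1).
\end{equation}
If $r_0$ is not a non-positive integer, let
\begin{equation}
\label{eq:Fdef}
  F(s)\defeq{}_2F_1(r_0+r_1,1;\,1+r_0\mid s)
  =\sum_{k=0}^\infty
  \frac{(r_0+r_1)^{\overline k,1}}{(1+r_0)^{\overline k,1}}\,s^k,
  \qquad |s|<1.
\end{equation}
All complex powers below have bases near~$1$ and take their principal
values.

\begin{theorem}
\label{thm:egf}
  Suppose that\/ $r_0\neq0,-1,-2,\dots$.  Near\/ $(t,z)=(0,0)$ there is
  a unique analytic function\/ $u(t,z)$, with\/ $u(0,0)=1$, such that\/
  $s=tu$ satisfies
  \begin{equation}
  \label{eq:implicit}
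    \left(\frac st\right)^{r_0}\left(\frac{1-s}{1-t}\right)^{r_1}
    =\frac{r_0z+F(t)}{F(s)}.
  \end{equation}
  Moreover\/ $s(t,0)=t$, and the EGF of the triangle with
  parameters\/~{\rm(\ref{eq:params})} converges near\/ $(0,0)$ to the
  analytic function
  \begin{equation}
  \label{eq:egf}
    G(t,z)=\left(\frac st\right)^{g_0}
    \left(\frac{1-s}{1-t}\right)^{g_1}.
  \end{equation}
\end{theorem}

\begin{proof}
  Let $L_{p,q}f\defeq s(1-s)f'+[p(1-s)-qs]f$, so that
  \begin{equation*}
    L_{p,q}\,s^k=(k+p)\,s^k-(k+p+q)\,s^{k+1}.
  \end{equation*}
  With $p_n=g_0-nr_0$ and $q_n=g_1-nr_1$, the recurrence~(\ref{eq:gkp})
  and the ratio of successive coefficients in~(\ref{eq:Fdef}) say
  respectively that
  \begin{equation}
  \label{eq:two}
    L_{p_n,q_n}G_n=G_{n+1},\qquad L_{r_0,r_1}F=r_0.
  \end{equation}

  Take $(t,u)$ near $(0,1)$ as independent variables, and let $s=tu$,
  $v=(1-s)/(1-t)$, and $D=u(1-s)\,\partial/\partial u$.  Then
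  $Du=(1-s)u$, $Dv=-sv$, and $Ds=s(1-s)$, so by the product rule
  \begin{equation}
  \label{eq:rule}
    D\left[u^pv^qf(s)\right]=u^pv^q\,(L_{p,q}f)(s).
  \end{equation}
  Equation~(\ref{eq:implicit}) states that
  $z=[u^{r_0}v^{r_1}F(s)-F(t)]/r_0$.  This function of $(t,u)$ vanishes
  when $u=1$, and by (\ref{eq:two}) and~(\ref{eq:rule}) it satisfies
  $Dz=u^{r_0}v^{r_1}\neq0$.  By the inverse function theorem, $(t,z)$
  are therefore local analytic coordinates.  This gives the existence
  and uniqueness of $u(t,z)$, with $u(t,0)=1$.

  In these coordinates $\partial/\partial z=u^{-r_0}v^{-r_1}D$, so
  (\ref{eq:two}) and~(\ref{eq:rule}) yield by induction
  \begin{equation*}
    \frac{\partial^n}{\partial z^n}\left[u^{g_0}v^{g_1}\right]
    =u^{p_n}v^{q_n}\,G_n(s).
  \end{equation*}
  At $z=0$, where $u=v=1$ and $s=t$, this equals $G_n(t)$.  Thus
  $G(t,z)$ is the Taylor series of the analytic function
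  $u^{g_0}v^{g_1}$.
\end{proof}

\begin{remark}
  The only properties of~$z$ that were used, apart from analyticity, are
  that it vanishes when $u=1$ and that $Dz=u^{r_0}v^{r_1}$.  Hence
  (\ref{eq:egf}) holds for every $r_0\in\mathbb C$, with no limit being
  taken, if (\ref{eq:implicit}) is replaced by
  \begin{equation}
  \label{eq:integral}
    z=(1-t)^{-r_1}\int_1^{u}w^{r_0-1}(1-tw)^{r_1-1}\,{\rm d}w.
  \end{equation}
\end{remark}

\begin{example}
  If $b\neq0$, the triangle $b^{-n}E_{n,k}$ has $r_0=a/b$, $r_1=1$,
  $g_0=c_0/b$, and $g_1=-c/b$.  The integral~(\ref{eq:integral}) is then
  elementary, and replacing $z$ by~$bz$ gives
  \begin{equation*}
    \sum_{n=0}^\infty\sum_{k=0}^nE_{n,k}\,t^k\,\frac{z^n}{n!}
    =u^{c_0/b}\left(\frac{1-t}{1-tu}\right)^{c/b},
  \end{equation*}
  where $u=[1+a(1-t)z]^{b/a}$ if $a\neq0$, and $u={\rm e}^{b(1-t)z}$ if
  $a=0$.
\end{example}

\end{document}
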